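\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\capa}{cap}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumptions}
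\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Averaging from quasi-every starting point]{An averaging principle for arbitrary incompressible drifts and quasi-every starting point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a diffusion with generator $A+\ka V$ on a manifold, where the vector field $V$ preserves a measure and $\ka\to\infty$. Barret and Raimond proved that a projection of this diffusion converges in law, provided that the ergodic components of $V$ have a continuous parametrization, the averaged Dirichlet form is regular, and the initial law has a square integrable density. We remove these hypotheses.

We prove that:
\begin{itemize}
\item averaging holds for every $V$ for which the diffusion does not explode, even with degenerate noise, if the initial law charges no set of zero capacity;
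\item for elliptic noise and under a Lyapunov condition, it holds from every starting point outside a polar set;
\item on a surface there is then no exceptional point, whereas on the torus of dimension $d\ge3$ every compact polar set is exceptional for some smooth $V$.
\end{itemize}
\end{abstract}

\maketitle

\section*{Introduction}

Consider on a manifold $M$ the diffusion $X^\ka$ generated by $A^\ka=A+\ka V$, where $A$ is a fixed diffusion operator and $V$ is a vector field preserving a measure $m$. When $\ka$ is large, $X^\ka$ runs quickly along the orbits of $V$, while the first integrals of $V$ keep evolving at a finite speed. An averaging principle identifies their limit as $\ka\to\infty$.

The model result is due to Freidlin and Wentzell \cite[Chapter 8]{FW}. There $V$ is a Hamiltonian field on $\R^2$ with finitely many critical points, all non-degenerate. From every starting point, the projection of $X^\ka$ on the graph of connected components of level sets converges. The method needs a precise picture of the orbits. It has been carried out for other classes of systems, such as oscillators with degenerate noise \cite{FWe}, Hamiltonians with a flat part \cite{So} and flows on compact surfaces \cite{DK}.

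Barret and von Renesse \cite{BvR} proposed to use Dirichlet forms instead. In this way Barret and Raimond obtained a theorem valid in any dimension \cite[Theorem 4.12]{BR}. Besides standard conditions on $A$, it assumes that
\begin{enumerate}[(a)]
\item $V$ satisfies a sector condition and has a proper $C^2$ first integral which is a Lyapunov function for $A$;
\item the ergodic decomposition of $m$ factors through a continuous map $\pi:M\to\wt M$;
\item the form induced on $\wt M$ is regular, and enough functions on $\wt M$ lift to $C^2$ functions on $M$;
\item the initial laws have densities in $L^2(m)$.
\end{enumerate}
They verify (c) on two examples, through a study of weighted Sobolev spaces. The general theory of convergence of non-symmetric forms \cite{Hi,To} does not remove (b) and (c), since it provides neither the limiting state space nor tightness.

First integrals of finite energy are known to govern the large drift limit of effective diffusivities, eigenvalues and relaxation rates \cite{BGW,BHN,CKRZ}. For reversible elliptic diffusions on compact manifolds, Franke and Sheu \cite{FS} proved in this spirit that the resolvents converge in $H^1$. They also state a limit theorem for general $V$ and initial laws with a continuous density. Their construction of the limit relies on the density of smooth first integrals \cite[Theorem 2]{FS}, which is derived by applying the closed range theorem to a compact operator. Proposition \ref{prop:nocont} below shows that this density can fail, even for continuous first integrals. In particular, (b) and (c) are real restrictions.

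\medskip
To describe our results, let us take for $M$ the torus $\T^d$, with $A=\Delta$ and $\Div V=0$. Let $\cI$ be the space of $H^1$ first integrals of $V$, and let $\pi=(\ph_1,\ph_2,\dots)$ be a sequence of bounded functions spanning a dense subspace of $\cI$. The map $\pi$ is in general only quasi-continuous. The Dirichlet form restricted to $\cI$ defines a Markov process $\wt X$ on the closure of its essential range.

Theorem \ref{th:main} states that $\pi(X^\ka)$ has continuous paths and converges in law to $\wt X$, for every $V$ and every initial law charging no set of zero capacity. In the general setting it replaces (a), (b) and (c) by the sole requirement that $X^\ka$ does not explode.

One would like convergence from every starting point, as in \cite{FW}. Theorem \ref{th:qe} gives convergence from every point outside a polar set. Theorem \ref{th:surface} shows that for $d=2$ there is no exceptional point and $\pi$ can be taken continuous. This extends the theorem of Freidlin and Wentzell to $C^2$ Hamiltonians with arbitrary critical sets (Corollary \ref{cor:ham}). For $d\ge3$, convergence from every point is false and Theorem \ref{th:qe} is sharp: by Theorem \ref{th:counter}, a compact subset of $\T^d$ consists of points of divergence for some smooth $V$ if and only if it is polar. The pointwise results use ellipticity and the Lyapunov function of (a). We do not know whether they hold without these two conditions.

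\medskip
The proofs do not use Mosco convergence. They rest on two maximal inequalities. The first (Lemma \ref{lem:max}) is in the time variable. It is uniform in $\ka$ and gives tightness without any smooth first integral. The second (Lemma \ref{lem:ksp}) is in the variable $\ka$. Its proof adapts the method of Kolmogorov, Seliverstov and Plessner for Fourier series \cite[Chapter XIII]{Zy}.

The objects $\pi$ and $\wt X$ are constructed in Section \ref{sec:setting}, and resolvents are studied in Section \ref{sec:res}. The averaging principle is proved in Section \ref{sec:avg} and its pointwise form in Section \ref{sec:qe}. Section \ref{sec:surf} treats surfaces, and Section \ref{sec:ex} contains the counterexamples.

\section*{Notation}
\begin{itemize}
\item $\|\cdot\|_p$ is the norm of $L^p(m)$, and $\langle\cdot,\cdot\rangle$ denotes duality pairings extending the inner product of $L^2(m)$.
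\item A \emph{smooth domain} is a relatively compact open set with smooth, possibly empty, boundary. It need not be connected.
\item $\tau_D$ is the exit time from $D$. Spaces of continuous paths carry the topology of locally uniform convergence.
\end{itemize}

\section{Dirichlet forms and first integrals}\label{sec:setting}

\subsection{The diffusions $X^\ka$}
Let $M$ be a smooth connected Riemannian manifold of dimension $d$, without boundary, and let $m$ be a measure with a positive $C^1$ density. Let $a$ be a field of nonnegative symmetric bilinear forms on $T^*M$, and let $V_0$, $V$ be vector fields. With $\Div_m U=m^{-1}\Div(mU)$ and $\ka>0$, set
\[
\Gamma(f,g)=a(df,dg),\qquad Sf=\Div_m(a\,df),\qquad A=S+V_0,\qquad A^\ka=A+\ka V,
\]
\[
\cE_\al(f,g)=\int\big(\Gamma(f,g)-(V_0f)g+\al fg\big)\,dm,\qquad \cE=\cE_0 .
\]
The following assumptions are in force throughout.

\begin{assumption}\label{hyp}
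\begin{enumerate}[(i)]
\item $V_0$ and $V$ are $C^1$, and $\Div_mV=0$. The field $a$ is either $C^2$, or $C^1$ and positive definite.
\item There are $\al_0,C_0\ge0$ such that $\Div_mV_0\ge-2\al_0$ and $|\cE(f,g)|\le C_0\|f\|\,\|g\|$ for $f,g\in C_c^\infty(M)$, where $\|f\|^2=\cE_{\al_0+1}(f,f)$.
\item For every $\ka>0$ and every starting point, the diffusion $X^\ka$ with generator $A^\ka$ does not explode.
\end{enumerate}
\end{assumption}

Condition (ii) is the assumption made on $A$ in \cite{BR}. It does not involve $V$, and it holds if $V_0=0$. By \cite[Proposition 2.3]{BR}, the closure $(\cE,\cH)$ of $(\cE,C_c^\infty(M))$ is a regular Dirichlet form, in the lower bounded sense of \cite{Os}. We denote by $\|\cdot\|_*$ the norm of the dual space $\cH^*\supset L^2(m)$.

Under (i), the matrix $a^{1/2}$ is locally Lipschitz in each chart \cite[Section 5.2]{SV}. The martingale problem for $A^\ka$ is well posed. In the elliptic case this is classical. If $a$ is $C^2$, all coefficients of the stochastic differential equation are locally Lipschitz except the drift $a\,d\log m$, which Girsanov's theorem removes. Thus $X^\ka$ is strong Markov, and its law depends continuously on the starting point and is stable under locally uniform approximation of the coefficients \cite[Theorem 11.1.4]{SV}.

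\subsection{Capacity}
We have $\|f\|^2=\int(\Gamma(f,f)+cf^2)\,dm$ with $c=\al_0+1+\frac12\Div_mV_0\ge1$. Capacity, quasi-continuity and ``quasi-everywhere'' (q.e.) refer to this regular symmetric Dirichlet form, and do not depend on $V$. When $a$ is positive definite, the sets of zero capacity are the usual polar sets.

A finite positive measure $\mu$ has \emph{finite energy} if it belongs to $\cH^*$. We use three facts from \cite[Section 2.2]{FOT}.
\begin{itemize}
\item Such a measure charges no set of zero capacity, and $\langle\mu,u\rangle=\int u\,d\mu$ for quasi-continuous $u\in\cH$.
\item A Borel set which is null for all measures of finite energy has zero capacity.
\item A finite measure charging no set of zero capacity is an increasing limit of measures of finite energy.
\end{itemize}

\subsection{First integrals}
The space of first integrals of finite energy is the closed subspace
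\[
\cI=\Big\{\ph\in\cH:\ \int\ph\,V\psi\,dm=0\ \text{ for all }\psi\in C_c^\infty(M)\Big\}.
\]

\begin{lemma}\label{lem:approx}
Let $\ph\in\cI$ and $\delta>0$. There is $\ph'\in C^\infty(M)\cap\cH$ such that $\|\ph'-\ph\|+\|V\ph'\|_2\le\delta$ and $\|\ph'\|_\infty\le2\|\ph\|_\infty$. If $\ph$ is continuous, one may also require $\|\ph'-\ph\|_\infty\le\delta$.
\end{lemma}

\begin{proof}
Let $(\theta_i)_{i\ge1}$ be a locally finite smooth partition of unity, each $\theta_i$ having compact support in a chart. In that chart $\Gamma(f,f)=\sum_j(\sigma_jf)^2$, where the $\sigma_j$ are the columns of $a^{1/2}$. For $u_i=\theta_i\ph$, the weak derivatives $\sigma_ju_i$ and $Vu_i=\ph V\theta_i$ are in $L^2$.

Let $J_\ep$ be a mollifier in the chart. Friedrichs' lemma \cite{Fr} says that $YJ_\ep u\to Yu$ in $L^2$ if $Y$ is a Lipschitz vector field and $u,Yu\in L^2$. Hence $J_\ep u_i\to u_i$ in $\cH$ and $VJ_\ep u_i\to\ph V\theta_i$ in $L^2$. If $\ph$ is continuous, $J_\ep u_i\to u_i$ uniformly as well. Choose $\ep_i$ so that the errors add up to at most $2^{-i}\delta$, the supports remain locally finite, and $J_{\ep_i}\theta_i\le\theta_i+2^{-i}$. Since $\sum_iV\theta_i=0$, the function $\ph'=\sum_iJ_{\ep_i}u_i$ is as required.
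\end{proof}

Applying the chain rule to these approximations, we see that $\eta(\ph_1,\dots,\ph_k)\in\cI$ if the $\ph_i$ are in $\cI$ and $\eta$ is a Lipschitz function with $\eta(0)=0$ (first for $\eta\in C^1$, then by uniform approximation of $\eta$). So the bounded elements of $\cI$ form an algebra, which is dense in $\cI$ by truncation.

When the noise is degenerate, $X^\ka$ may hit sets of zero capacity. We therefore fix versions as follows.

\begin{definition}
A \emph{precise first integral} is a bounded Borel version $\ph$ of an element of $\cI$ with the following property. There is a uniformly bounded sequence $\ph^n\in C^\infty(M)\cap\cH$ such that $\|\ph^n-\ph\|+\|V\ph^n\|_2\le4^{-n}$, and $\ph(x)=\lim_n\ph^n(x)$ at every $x$ where the limit exists.
\end{definition}

By Lemma \ref{lem:approx}, each bounded element of $\cI$ has a precise version, and bounded continuous elements of $\cI$ are precise. Precise first integrals are quasi-continuous, because $\ph^n$ converges quasi-uniformly.

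\subsection{Construction of $\wt M$, $\pi$ and $\wt X$}\label{sec:pi}
The construction is Fukushima's regular representation \cite[Appendix A.4]{FOT}. Fix any sequence $(\ph_i)_{i\ge1}$ of precise first integrals whose span is dense in $\cI$, and set
\[
\pi=(\ph_i)_{i\ge1}:M\to\cK=\prod_i\big[-\sup|\ph_i|,\,\sup|\ph_i|\big].
\]
The space $\cK$ is compact and metrizable. The restriction $\wt m$ of $\pi_*m$ to $\cK\setminus\{0\}$ is a Radon measure, since $\ph_i\in L^2(m)$. Let $\wt M$ be its support in $\cK\setminus\{0\}$, and let $\wt M_0=\wt M\cup\{0\}$. The point $0$ is the cemetery, and functions on $\wt M$ are given the value zero there. The distance from $\pi$ to $\wt M_0$ is quasi-continuous and vanishes a.e., so $\pi\in\wt M_0$ q.e. Define
\[
\wt\cH=\{u\in L^2(\wt m):u\circ\pi\in\cH\},\qquad \wt\cE(u,v)=\cE(u\circ\pi,v\circ\pi),
\]
and $\cC=\{u\in C_c(\cK\setminus\{0\}):u\circ\pi\in\cI\}$.

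\begin{proposition}\label{prop:regular}
The isometry $u\mapsto u\circ\pi$ maps $L^2(\wt m)$ onto the closure of $\cI$ in $L^2(m)$, and $\wt\cH$ onto $\cI$. The form $(\wt\cE,\wt\cH)$ is a regular Dirichlet form, and $\cC$ is dense both in $\wt\cH$ and in $C_c(\cK\setminus\{0\})$.
\end{proposition}

\begin{proof}
Let $p$ be a polynomial in finitely many coordinates with $p(0)=0$. Then $p\circ\pi\in\cI$, and $p_\ep=p-(-\ep)\vee(p\wedge\ep)$ belongs to $\cC$. As $\ep\to0$, $p_\ep\circ\pi\to p\circ\pi$ in $\cH$ \cite[Theorem 1.4.2]{FOT}. Hence $\cC\circ\pi$ is dense in $\cI$.

For $u\in C_c(\cK\setminus\{0\})$, the Stone--Weierstrass theorem gives such a $p$ with $\|p-u\|_\infty<\ep$. Then $\|p_\ep-u\|_\infty<2\ep$, and $p_\ep$ vanishes wherever $u$ does. So $\cC$ is dense in $C_c(\cK\setminus\{0\})$ and in $L^2(\wt m)$. This identifies the image of $L^2(\wt m)$. The image of $\wt\cH$ is $\cI$ because the relation defining $\cI$ passes to limits in $L^2$.

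Finally, $\cI$ is closed and stable under $u\mapsto u\wedge t$ for $t\ge0$, so $\wt\cE$ inherits from $\cE$ the axioms of a Dirichlet form.
\end{proof}

By \cite[Theorem 3.3.4]{Os}, there is a Hunt process $\wt X$ on $\wt M$, with cemetery $0$, whose resolvent $\wt R_\al u$ is a quasi-continuous version of the resolvent of $\wt\cE$ for each bounded Borel $u$. For $F\in\cH^*$ and $\al\ge\al_0+1$, the Lax--Milgram theorem defines $\wt G_\al F\in\cI$ by
\[
\cE_\al(\wt G_\al F,\ph)=\langle F,\ph\rangle\qquad\text{for all }\ph\in\cI .
\]
Then $\wt G_\al(u\circ\pi)=(\wt R_\al u)\circ\pi$ a.e.\ for bounded $u\in L^2(\wt m)$.

\section{Convergence of resolvents}\label{sec:res}

In this section $\al\ge\al_0+1$ and $\mu$ is a measure of finite energy. We write
\[
R^{\ka,D}_\al f(x)=\bbE_x\int_0^{\tau_D}e^{-\al t}f(X^\ka_t)\,dt,\qquad R^\ka_\al=R^{\ka,M}_\al .
\]

\subsection{Energy estimates}

\begin{lemma}\label{lem:energy}
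Let $D$ be a relatively compact open set, $F\in C(M)\cap\cH^*$ and $u=R^{\ka,D}_\al F$. Then $u\in\cH$, $\int|u|\,d\mu\le\|\mu\|_*\|F\|_*$, and for all $\psi\in C_c^\infty(D)$,
\begin{equation}\label{eq:energy}
\|u\|^2\le\langle F,u\rangle,\qquad \cE_\al(u,\psi)+\ka\int u\,V\psi\,dm=\langle F,\psi\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $a$ is positive definite on $\overline D$ and that $D$ is a smooth domain. Then $u$ is the $W^{2,p}$ solution of $(\al-A^\ka)u=F$ in $D$ with zero boundary values \cite[Theorem 9.15]{GT}. It is continuous on $M$ and lies in $H^1_0(D)\subset\cH$. Since $\int(Vu)u\,dm=0$, we get \eqref{eq:energy}. Hence $\|u\|\le\|F\|_*$, which gives the bound on $\int|u|\,d\mu$.

In general, let $\rho:D\to[0,\infty)$ be smooth and proper, and let $D_r=\{\rho<r\}$. Along each path $r\mapsto\tau_{D_r}$ is monotone. By the theorems of Sard and Fubini, almost every $r$ is a regular value of $\rho$ and is $\bbP_x$-a.s.\ a continuity point of this map, for $(m+\mu)$-a.e.\ $x$. For such $r$ and $x$, the functional $\tau_{D_r}$ is continuous at $\bbP_x$-almost every path.

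Add to $A^\ka$ the operator $\ep\Div_m(\theta\nabla\,\cdot)$, where $0\le\theta\in C_c^\infty(M)$ equals $1$ on $D$. The first case applies on $D_r$ to the new diffusion, and the added term only increases the energy. As $\ep\to0$, this diffusion converges in law to $X^\ka$. So the corresponding solutions converge to $R^{\ka,D_r}_\al F$ boundedly $(m+\mu)$-a.e., and therefore weakly in $\cH$. All the assertions pass to this limit. They pass in the same way to the limit $r\to\infty$, since $\tau_{D_r}\uparrow\tau_D$.
\end{proof}

Letting $D\uparrow M$, we see that for $F\in C_c(M)$ the continuous function $u=R^\ka_\al F$ satisfies \eqref{eq:energy} for all $\psi\in C_c^\infty(M)$. As $C_c(M)$ is dense in $\cH^*$, the operator $R^\ka_\al$ extends to a contraction
\[
G^\ka_\al:\cH^*\to\cH,
\]
and \eqref{eq:energy} holds on $M$ for $u=G^\ka_\al F$ and every $F\in\cH^*$. The measure $\mu R^\ka_\al$ defines a functional on $C_c(M)$ which is bounded for $\|\cdot\|_2$, so it has a density in $L^2(m)$. Consequently
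\begin{equation}\label{eq:RG}
\int R^\ka_\al f\,d\mu=\langle\mu,G^\ka_\al f\rangle\qquad\text{for all bounded Borel }f\in L^2(m).
\end{equation}
In particular $R^\ka_\al f=G^\ka_\al f$ a.e.

\subsection{A maximal inequality along paths}
For fixed $\ka$ and $\al$, call $w\in C_b(M)$ a \emph{potential} of $F\in C(M)\cap\cH^*$ if, for all relatively compact open $D$ and all $x$,
\[
w(x)=R^{\ka,D}_\al F(x)+\bbE_x\big[e^{-\al\tau_D}w(X^\ka_{\tau_D})\big].
\]
This relation is linear. For $f\in C_c(M)$, the function $R^\ka_\al f$ is a potential of $f$. A bounded $C^2$ function $w$ is a potential of $(\al-A^\ka)w$ whenever the latter is in $\cH^*$.

\begin{lemma}\label{lem:max}
If $w$ is a potential of $F$, then $w=G^\ka_\al F$ and
\[
\bbP_\mu\Big(\sup_{t\le T}|w(X^\ka_t)|\ge\ep\Big)\le4\ep^{-1}e^{\al T}\|\mu\|_*\|F\|_* .
\]
\end{lemma}

\begin{proof}
Let $D_n\uparrow M$ be relatively compact open sets. Since there is no explosion, $R^{\ka,D_n}_\al F\to w$ boundedly. Lemma \ref{lem:energy}, applied to $F-f$ with $f\in C_c(M)$, gives $\|w-R^\ka_\al f\|\le\|F-f\|_*$. Hence $w=G^\ka_\al F$.

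Let $\tau$ be the hitting time of $\{w\ge\ep\}$ and $D_n'=D_n\cap\{w<\ep\}$. Then, boundedly,
\[
R^{\ka,D_n}_\al F(x)-R^{\ka,D_n'}_\al F(x)\longrightarrow\bbE_x\big[e^{-\al\tau}w(X^\ka_\tau)\big]\ge\ep e^{-\al T}\,\bbP_x(\tau\le T).
\]
Integrate against $\mu$, use Lemma \ref{lem:energy}, and repeat with $-w$.
\end{proof}

For $\ph\in\cH$, write $L_\al\ph=\cE_\al(\ph,\cdot)\in\cH^*$.

\begin{proposition}\label{prop:first}
For $\ph\in\cI$ we have $G^\ka_\al L_\al\ph=\ph$. If $\ph$ is precise, then $t\mapsto\ph(X^\ka_t)$ is $\bbP_\mu$-a.s.\ continuous, and for all $f\in C_c(M)$,
\begin{equation}\label{eq:close}
\bbP_\mu\Big(\sup_{t\le T}|\ph-R^\ka_\al f|(X^\ka_t)>\ep\Big)\le4\ep^{-1}e^{\al T}\|\mu\|_*\|L_\al\ph-f\|_* .
\end{equation}
\end{proposition}

\begin{proof}
Let $\ph$ be precise, with approximations $\ph^n$. Then $\ph^n$ is a potential of $F_n=L_\al\ph^n-\ka V\ph^n$, and $\|F_n-L_\al\ph\|_*=O(4^{-n})$ for fixed $\ka$. Lemma \ref{lem:max} gives $G^\ka_\al L_\al\ph=\ph$, which extends to $\cI$ by density.

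Lemma \ref{lem:max} applied to $\ph^{n+1}-\ph^n$ with $\ep=2^{-n}$, together with the Borel--Cantelli lemma, shows that a.s.\ $\ph^n(X^\ka_t)$ converges locally uniformly in $t$. The limit is $\ph(X^\ka_t)$ because $\ph$ is precise. To get \eqref{eq:close}, apply Lemma \ref{lem:max} to $\ph^n-R^\ka_\al f$ and let $n\to\infty$.
\end{proof}

The next proposition is \cite[Theorem 1]{FS} when $M$ is compact and $A$ is elliptic and symmetric.

\begin{proposition}\label{prop:res}
For all $F\in\cH^*$, $G^\ka_\al F\to\wt G_\al F$ in $\cH$ as $\ka\to\infty$.
\end{proposition}

\begin{proof}
The functional $F'=F-L_\al\wt G_\al F$ vanishes on $\cI$. By Proposition \ref{prop:first}, $u_\ka:=G^\ka_\al F-\wt G_\al F=G^\ka_\al F'$. This family is bounded in $\cH$. Dividing the equation in \eqref{eq:energy} by $\ka$ shows that its weak limit points lie in $\cI$. Hence $\|u_\ka\|^2\le\langle F',u_\ka\rangle\to0$.
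\end{proof}

\section{The averaging principle}\label{sec:avg}

\subsection{Main result}

\begin{definition}
A family $(\mu_\ka)$ of probability measures is \emph{uniformly diffuse} if for each $\eta>0$ there are measures $0\le\nu_\ka\le\mu_\ka$ with $\nu_\ka(M)\ge1-\eta$ and $\sup_\ka\|\nu_\ka\|_*<\infty$.
\end{definition}

Two examples are a family whose densities are bounded in $L^2(m)$, and a constant family $\mu_\ka=\mu$ where $\mu$ charges no set of zero capacity.

Let $\Pi$ be the orthogonal projection of $L^2(m)$ onto the closure of $\cI$. By Proposition \ref{prop:regular}, it is the conditional expectation given $\pi$ on the set $\{\pi\ne0\}$, and zero elsewhere. For bounded $f$ we take a bounded Borel version of $\Pi f$.

\begin{theorem}\label{th:main}
Suppose that Assumptions \ref{hyp} hold, that the laws $\mu_\ka$ of $X^\ka_0$ are uniformly diffuse, and that $\pi(X^\ka_0)$ converges in law to $\wt X_0$. Then $\pi(X^\ka)$ and $\wt X$ have continuous paths in $\wt M_0$, and $\pi(X^\ka)$ converges in law to $\wt X$ in $C(\R^+,\wt M_0)$ as $\ka\to\infty$. Moreover, for every bounded Borel $f\in L^2(m)$ and every $t$,
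\begin{equation}\label{eq:timeavg}
\int_0^t(f-\Pi f)(X^\ka_s)\,ds\to0\qquad\text{in probability}.
\end{equation}
\end{theorem}

The last assertion says that $\pi$ misses no slow variable: in the limit, $\pi(X^\ka)$ determines the time integral of every observable.

\begin{remark}
Let $\pi':M\to M'$ satisfy Assumptions 4.8 and 4.9 of \cite{BR}. Choose a sequence $u_i\in C_c(M')$ in the domain of the contracted form, dense in that domain and in $C_c(M')$. By \cite[Proposition 4.10]{BR}, the continuous functions $\ph_i=u_i\circ\pi'$ are admissible in Section \ref{sec:pi}. The map $(u_i)$ embeds the one-point compactification of $M'$ in $\cK$. So Theorem \ref{th:main} contains \cite[Theorem 4.12]{BR}, with two conventions. The smoothness of $a$, which is not specified there, is that of Assumptions \ref{hyp}. The $L^2$ bound on the initial densities is read as uniform in $\ka$, which is what the proof there requires.
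\end{remark}

\begin{remark}
On $\R^{2n}$, let $H=|p|^2/2+U(q)$ with $U\ge0$ proper and $C^2$. Let $m=e^{-H}dq\,dp$, $A=\Delta_p-p\cdot\nabla_p$, and let $V$ be the Hamiltonian field of $H$. This Langevin dynamics satisfies Assumptions \ref{hyp}, whatever the structure of the Hamiltonian flow. It violates the sector condition imposed on $V$ in \cite{BR}, since $\Gamma$ does not control derivatives in $q$.

Theorem \ref{th:main} also applies to the $n$-point motions of \cite[Section 7]{BR} with smooth coefficients, without the assumption that products of ergodic measures are ergodic. The limiting state space may then be larger than $\wt M^n$.
\end{remark}

\subsection{Tightness}

\begin{proposition}\label{prop:tight}
If the initial laws are uniformly diffuse, then the family $(\pi(X^\ka))_{\ka>0}$ is tight in $C(\R^+,\wt M_0)$.
\end{proposition}

\begin{proof}
It is enough to work under $\bbP_{\nu_\ka}$, where $\nu_\ka(M)\le1$ and $\sup_\ka\|\nu_\ka\|_*<\infty$. The paths of $\pi(X^\ka)$ are continuous by Proposition \ref{prop:first}. By \eqref{eq:RG}, $X^\ka$ spends no time in a given $m$-null set, so these paths stay in the closed set $\wt M_0$. It remains to prove that $Z=\ph(X^\ka)$ is tight for each precise $\ph$. We use perturbed test functions, as in \cite[Section 3.9]{EK}.

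If $\ph^{(2)}$ is a precise version of $\ph^2$, then $\ph^{(2)}(X^\ka_t)=Z_t^2$ for a.e.\ $t$, hence for all $t$. Fix $T,\ep>0$ and $\al=\al_0+1$. By \eqref{eq:close} there are $f_1,f_2\in C_c(M)$, independent of $\ka$, with the following property. If $Y^{(j)}=R^\ka_\al f_j(X^\ka)$ and
\[
\theta=\inf\big\{t:\ |Y^{(1)}_t-Z_t|\vee|Y^{(2)}_t-Z_t^2|\ge\ep\big\},
\]
then $\bbP_{\nu_\ka}(\theta\le T)\le\ep$ for all $\ka$. Each $Y^{(j)}$ is a martingale plus the time integral of $\al Y^{(j)}-f_j(X^\ka)$, and this integrand is bounded by $b=2\max_j\|f_j\|_\infty$.

Let $\sigma\le\sigma'\le(\sigma+h)\wedge T$ be stopping times, and put $s=\sigma\wedge\theta$, $s'=\sigma'\wedge\theta$. We have
\[
(Z_{s'}-Z_s)^2=(Z^2_{s'}-Z^2_s)-2Z_s(Z_{s'}-Z_s).
\]
The two increments on the right differ from those of $Y^{(2)}$ and $Y^{(1)}$ by at most $2\ep$; on $\{\theta=0\}$ all of them vanish. By optional stopping,
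\[
\bbE_{\nu_\ka}(Z_{s'}-Z_s)^2\le(1+2\sup|\ph|)(2\ep+bh).
\]
Letting $h\to0$ and then $\ep\to0$, we see that $Z_{\sigma'}-Z_\sigma\to0$ in probability, uniformly in $\ka$ and in the stopping times. This is Aldous' criterion \cite{Al}. As $Z$ is bounded and continuous, it gives tightness in $C(\R^+,\R)$.
\end{proof}

\subsection{Identification of the limit}\label{sec:ident}
For $u_1,\dots,u_n\in\cC$ and integers $\al_1,\dots,\al_n\ge\al_0+1$, define a functional on paths by
\[
\Lambda(y)=\int_{(\R^+)^n}\prod_{i=1}^ne^{-\al_is_i}\,u_i(y_{s_1+\dots+s_i})\,ds_1\cdots ds_n .
\]
It is bounded and continuous on $C(\R^+,\cK)$. By uniqueness of Laplace transforms and Proposition \ref{prop:regular}, countably many such functionals determine the law of a right-continuous process in $\cK$. With $f_i=u_i\circ\pi$, the Markov property gives
\begin{align*}
w_\ka(x)&:=\bbE_x\Lambda(\pi(X^\ka))=R^\ka_{\al_1}\big(f_1R^\ka_{\al_2}(f_2\cdots R^\ka_{\al_n}f_n)\big)(x),\\
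\wt w(y)&:=\bbE_y\Lambda(\wt X)=\wt R_{\al_1}\big(u_1\wt R_{\al_2}(u_2\cdots\wt R_{\al_n}u_n)\big)(y).
\end{align*}
The function $\wt w$ is a quasi-continuous element of $\wt\cH$. Let $w$ be a precise version of $\wt w\circ\pi$. By Proposition \ref{prop:res} and induction on $n$,
\begin{equation}\label{eq:w}
w_\ka\to w\quad\text{in }\cH .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take a sequence $\ka\to\infty$ along which $\pi(X^\ka)$ converges in law to a continuous process $Y$. Fix $\eta>0$ and corresponding measures $\nu_\ka\le\mu_\ka$. Passing to a subsequence, we may assume that $\pi_*\nu_\ka$ converges weakly to a measure $\wt\nu$. This measure has mass at least $1-\eta$ and is dominated by the law of $\wt X_0$.

For $u\in\cC$ the function $u\circ\pi$ is quasi-continuous, so
\begin{equation}\label{eq:nu}
\langle\nu_\ka,u\circ\pi\rangle\to\int u\,d\wt\nu .
\end{equation}
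The functionals on the left are uniformly bounded on $\wt\cH$. Hence the restriction of $\wt\nu$ to $\wt M$ has finite energy, and by density \eqref{eq:nu} holds for every quasi-continuous $u\in\wt\cH$. Using \eqref{eq:RG} and \eqref{eq:w}, we get
\[
\bbE_{\nu_\ka}\Lambda(\pi(X^\ka))=\langle\nu_\ka,w_\ka\rangle\to\int\wt w\,d\wt\nu .
\]
Thus $|\bbE\Lambda(Y)-\bbE\Lambda(\wt X)|\le2\eta\sup|\Lambda|$. As $\eta$ is arbitrary, $Y$ and $\wt X$ have the same law. With Proposition \ref{prop:tight}, this proves the convergence and the continuity of $\wt X$.

For \eqref{eq:timeavg}, let $g=f-\Pi f$, so that $\wt G_\al g=0$. By \eqref{eq:RG} and Proposition \ref{prop:res},
\[
\bbE_{\nu_\ka}\Big(\int_0^\infty e^{-\al s}g(X^\ka_s)\,ds\Big)^2=2\big\langle\nu_\ka,G^\ka_{2\al}(g\,G^\ka_\al g)\big\rangle\to0 .
\]
The functions $e^{-\al s}$, $\al\ge\al_0+1$, span a dense subspace of $L^1(\R^+)$, and $g$ is bounded. This gives \eqref{eq:timeavg}.
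\end{proof}

\section{Deterministic starting points}\label{sec:qe}

In this section and the next we add the following assumptions. The second one is Assumption 4.7 of \cite{BR}; it holds with $H=0$ if $M$ is compact.

\begin{assumption}\label{hyp2}
\begin{enumerate}[(i)]
\item $a$ is positive definite.
\item There is a proper $C^2$ function $H:M\to\R^+$ such that $VH=0$ and $AH\le\lambda(1+H)$ for some $\lambda>0$.
\end{enumerate}
\end{assumption}

Since $e^{-\lambda t}(1+H(X^\ka_t))$ is a supermartingale, there is no explosion and
\begin{equation}\label{eq:contain}
\bbP_x\Big(\sup_{t\le T}H(X^\ka_t)\ge n\Big)\le e^{\lambda T}\,\frac{1+H(x)}{1+n}.
\end{equation}

\begin{theorem}\label{th:qe}
Under Assumptions \ref{hyp} and \ref{hyp2}, there is a polar set $\mathcal N$ such that, for every $x\notin\mathcal N$, the law of $\pi(X^\ka)$ under $\bbP_x$ converges in $C(\R^+,\wt M_0)$, as $\ka\to\infty$, to the law of $\wt X$ started at $\pi(x)$.
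\end{theorem}

\subsection{A maximal inequality in $\ka$}
Let $D$ be a smooth domain and $b\ge1$ a bounded Borel function. Equip $H^1_0(D)$ with the inner product
\[
Q(u,v)=\int(\Gamma(u,v)+buv)\,dm,
\]
and denote the dual norm by $|\cdot|_*$. The form $\cE^V(u,v)=-\int(Vu)v\,dm$ is bounded and antisymmetric on $H^1_0(D)$. For $\ka\in\R$ and $F$ in the dual space, define $U_\ka F\in H^1_0(D)$ by
\[
Q(U_\ka F,v)+\ka\,\cE^V(U_\ka F,v)=\langle F,v\rangle\qquad\text{for all }v\in H^1_0(D).
\]
We take quasi-continuous versions. The operator $U_\ka$ is a contraction, and its adjoint is $U_{-\ka}$. It preserves positivity, because $\cE^V(u,u^-)=0$.

\begin{lemma}\label{lem:ksp}
Let $\mu$ be a finite positive measure on $D$ with $|\mu|_*<\infty$, and let $\ka_1,\dots,\ka_n>0$. Then for all $F$,
\[
\int\max_i|U_{\ka_i}F|\,d\mu\le2\,|\mu|_*\,|F|_* .
\]
\end{lemma}

\begin{proof}
Let $C\le n|\mu|_*$ be the best constant such that the left side is at most $C|F|_*$ for all $F$. Fix $F$. Partition $D$ into Borel sets $E_i$ on which the maximum is attained at $i$, and set
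\[
\mu_i=\operatorname{sign}(U_{\ka_i}F)\1_{E_i}\,\mu,\qquad v_i=U_{-\ka_i}\mu_i,\qquad v=\sum_iv_i .
\]
The left side equals $\sum_i\langle\mu_i,U_{\ka_i}F\rangle=\langle F,v\rangle$, which is at most $|F|_*\,Q(v,v)^{1/2}$.

Test the equation of $v_i$ with $\ka_jv_j$ and the equation of $v_j$ with $\ka_iv_i$, and add. The terms in $\cE^V$ cancel, and we obtain
\[
Q(v_i,v_j)=\frac{\ka_i\langle\mu_i,U_{\ka_i}\mu_j\rangle+\ka_j\langle\mu_j,U_{\ka_j}\mu_i\rangle}{\ka_i+\ka_j}.
\]
The operators $U_{\ka_i}$ are positive and $\sum_j|\mu_j|\le\mu$. Therefore
\[
Q(v,v)\le2\sum_i\int U_{\ka_i}\mu\;d|\mu_i|\le2\int\max_iU_{\ka_i}\mu\;d\mu\le2C|\mu|_* .
\]
Hence $C^2\le2C|\mu|_*$.
\end{proof}

\subsection{Short times}

\begin{lemma}\label{lem:short}
Let $\ph$ be a precise first integral. For q.e.\ $x$, the process $\ph(X^\ka)$ is $\bbP_x$-a.s.\ continuous for every $\ka$, and for every $\ep>0$,
\begin{equation}\label{eq:short}
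\lim_{t\to0}\ \sup_{\ka>0}\ \bbP_x\Big(\sup_{s\le t}|\ph(X^\ka_s)-\ph(x)|>\ep\Big)=0 .
\end{equation}
If $d=2$ and $\ph$ is continuous, then \eqref{eq:short} holds for all $x$, locally uniformly.
\end{lemma}

\begin{proof}
For $\ka=1$, continuity holds for q.e.\ $x$ by Proposition \ref{prop:first}. It then holds for all $\ka$, since by Girsanov's theorem the laws of the $X^\ka$ on bounded time intervals are equivalent.

Fix rationals $c$ and $\ep>0$, and an integer $n$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[0,n]$ and to $0$ on $[n+1,\infty)$. Let $D$ be a smooth domain containing $\{H\le n+1\}$. Then
\[
\psi=\chi(H)(\ph-c)^+
\]
is a quasi-continuous element of $H^1_0(D)$ with $V\psi=0$. Let $Y^\ka$ be the diffusion with generator $S+\ka V$, killed on leaving $D$, and set
\[
\sigma=\inf\Big\{t:\int_0^t\1_{\{\psi>\ep\}}(Y^\ka_s)\,ds>0\Big\},\qquad h_\beta(x)=\sup_{\ka>0}\bbE_xe^{-\beta\sigma}.
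\]

\emph{Step 1: as $\beta\to\infty$, $h_\beta\to0$ q.e.\ on $D\cap\{\psi=0\}$.}
Let $q=\ell\,\1_{\{\psi>\ep\}}$ with $\ell>0$, and define $U_\ka$ with $b=\beta+q$, $\beta\ge1$. By the Feynman--Kac formula,
\[
U_\ka q(x)=\bbE_x\int_0^{\tau_D}e^{-\beta t-\int_0^tq(Y^\ka_s)ds}\,q(Y^\ka_t)\,dt .
\]
This function is continuous in $x$ and in $\ka$, and it increases to $\bbE_xe^{-\beta\sigma}$ as $\ell\uparrow\infty$.

Define $F$ by $\langle F,v\rangle=-\int\Gamma(\psi,v)\,dm$. Then $|F|_*\le\omega(\beta)$, where $\omega(\beta)$ is the dual norm of $F$ for $b=\beta$. We have $\omega(\beta)\to0$ as $\beta\to\infty$: this is clear for elements of $L^2$, and follows in general by density. Since $V\psi=0$, we have $\psi=U_\ka(b\psi-F)$. Since $b\psi\ge\ep q$, positivity gives
\begin{equation}\label{eq:compare}
\ep\,U_\ka q\le\psi+U_\ka F\qquad\text{q.e.}
\end{equation}

Let $\mu$ be a measure of finite energy carried by $D\cap\{\psi=0\}$. Then $|\mu|_*\le C\|\mu\|_*$ with $C$ independent of $b$. Apply Lemma \ref{lem:ksp} to finite sets of rational values of $\ka$, exhaust the positive rationals, and let $\ell\to\infty$. We get
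\[
\ep\int h_\beta\,d\mu\le2C\|\mu\|_*\,\omega(\beta).
\]
As $h_\beta$ decreases with $\beta$, it tends to $0$ $\mu$-a.e. Since $\mu$ is arbitrary, Step 1 follows.

\emph{Step 2: if $d=2$, $\ph$ is continuous, $x_0\in D$ and $\ph(x_0)<c$, then $h_\beta\to0$ uniformly near $x_0$.}
In a chart, $\psi$ and $q$ vanish on a disc $B(x_0,2r)\subset D$. There $(S+\ka V)U_\ka q=\beta U_\ka q\ge0$, so $U_\ka q$ obeys the maximum principle. By \eqref{eq:compare} and the Sobolev inequality on circles,
\[
\ep^2\sup_{B(x_0,r)}(U_\ka q)^2\le\frac1r\int_r^{2r}\|U_\ka F\|^2_{L^\infty(\partial B(x_0,\rho))}\,d\rho\le C_r\,\omega(\beta)^2,
\]
with $C_r$ independent of $\ka$, $\ell$ and $\beta$.

\emph{Step 3.}
Up to time $1\wedge\tau_D$, the law of $X^\ka$ has a Girsanov density with respect to that of $Y^\ka$. Its second moment is bounded uniformly in $\ka$ and $x$, because $a^{-1}(V_0,V_0)$ is bounded on $D$. Let $x\in D$ be such that $\ph(X^\ka)$ is $\bbP_x$-a.s.\ continuous, and let $t\le1$. The Cauchy--Schwarz inequality and \eqref{eq:contain} give
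\[
\bbP_x\Big(\sup_{s\le t}\ph(X^\ka_s)>c+\ep\Big)\le C_D\,h_{1/t}(x)^{1/2}+e^{\lambda}\,\frac{1+H(x)}{1+n}.
\]
Take $\ph(x)<c<\ph(x)+\ep$, let $t\to0$, and then let $n\to\infty$. Only countably many triples $(c,\ep,n)$ are involved, so the union of the exceptional sets of Step 1 is polar. The same argument applies to $-\ph$, and \eqref{eq:short} follows. Using Step 2 instead of Step 1 gives the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{th:qe}}
The next bound is Stampacchia's \cite{St}. Its independence of a divergence-free drift is well known; see \cite{BKNR}.

\begin{lemma}\label{lem:smooth}
Let $\beta\ge\al_0+1$. For each smooth domain $D$ there is $C_D$ such that, for all $\ka$ and all bounded Borel $f$,
\begin{equation}\label{eq:stamp}
\sup|R^{\ka,D}_\beta f|\le C_D\|f\|_{d+1}.
\end{equation}
If $x$ ranges over a compact set and $\eta>0$, the probability measures $\beta R^\ka_\beta(x,\cdot)$ dominate measures of mass at least $1-\eta$ whose densities are bounded in $L^2(m)$, uniformly in $x$ and $\ka$.
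\end{lemma}

\begin{proof}
Let $u=R^{\ka,D}_\beta f$ and $k\ge0$. Since $\cE^V(u,(u-k)^+)=0$, testing the equation with $(u-k)^+$ gives
\[
\|(u-k)^+\|^2\le\int|f|\,(u-k)^+\,dm .
\]
Stampacchia's iteration uses only these inequalities and the Sobolev inequality on $D$, and it yields \eqref{eq:stamp}.

By duality, the densities of $\beta R^{\ka,D}_\beta(x,\cdot)$ are bounded in $L^{1+1/d}(m)$. By \eqref{eq:contain}, their mass is uniformly close to $1$ when $D$ is large. Truncating them at a high level gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:qe}]
Fix a countable determining family of functionals $\Lambda$, with $w_\ka$, $\wt w$ and $w$ as in Section \ref{sec:ident}. Applied to a constant family $\nu_\ka=\nu$, \eqref{eq:nu} gives $\int w\,d\nu=\int\wt w\circ\pi\,d\nu$ for every $\nu$ of finite energy. So $w=\wt w\circ\pi$ q.e. Choose a polar set $\mathcal N$ outside which these equalities hold, $\pi\in\wt M_0$, and the conclusions of Lemma \ref{lem:short} hold for all the $\ph_i$ and all the $w$. Let $x\notin\mathcal N$.

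Let $\mathbf e$ be an independent exponential time of parameter $\beta$. By Lemma \ref{lem:smooth}, the laws of $X^\ka_{\mathbf e}$ are uniformly diffuse. So $\pi(X^\ka_{\mathbf e+\cdot})$ is tight by Proposition \ref{prop:tight}. By \eqref{eq:short}, the oscillation of $\ph_i(X^\ka)$ on $[0,\mathbf e]$ tends to $0$ in probability as $\beta\to\infty$, uniformly in $\ka$. Hence $\pi(X^\ka)$ is tight under $\bbP_x$.

It remains to show that $w_\ka(x)\to w(x)$. Write
\[
w_\ka-w=(w_\ka-\beta R^\ka_\beta w_\ka)+\beta R^\ka_\beta(w_\ka-w)+(\beta R^\ka_\beta w-w).
\]
We have $w_\ka=R^\ka_{\al_1}g_\ka$ with $g_\ka$ uniformly bounded, so the first term is uniformly $O(1/\beta)$ by the resolvent equation. The third term, at $x$, tends to $0$ as $\beta\to\infty$ uniformly in $\ka$, by \eqref{eq:short}. The functions $w_\ka-w$ are uniformly bounded and tend to $0$ in $L^2(m)$. By Lemma \ref{lem:smooth}, the second term therefore tends to $0$ at $x$ as $\ka\to\infty$, for fixed $\beta$.
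\end{proof}

\section{Surfaces and Hamiltonian systems in $\R^2$}\label{sec:surf}

In this section $d=2$. Set $\cI_c=\cI\cap C_c(M)$. This space contains $\chi(H)$ for every $\chi\in C_c^\infty(\R)$.

\subsection{Regularity}
The first assertion below combines the maximum principle with an energy bound. This classical planar argument was used for divergence-free drifts in \cite{SSSZ}.

\begin{proposition}\label{prop:cont}
Let $\al\ge\al_0+1$. The functions $R^\ka_\al f$, with $\ka>0$ and $\sup|f|+\|f\|_2\le1$, are equicontinuous. The space $\cI_c$ is dense in $\cI$.
\end{proposition}

\begin{proof}
Such a function $u$ is locally in $W^{2,p}$ for all $p<\infty$, and $\|u\|\le1$. Consider small concentric discs $B_r$ in a chart. Dynkin's formula and \eqref{eq:stamp} give, for $x\in B_r$,
\[
\big|u(x)-\bbE_xu(X^\ka_{\tau_{B_r}})\big|\le2R^{\ka,B_r}_\al1(x)\le Cr^{2/3}.
\]
So $\osc_{B_r}u\le\osc_{\partial B_r}u+2Cr^{2/3}$. On the other hand,
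\[
\int_\delta^{\sqrt\delta}(\osc_{\partial B_r}u)^2\,\frac{dr}r\le C\|u\|^2 .
\]
Hence $\osc_{B_\delta}u\le C'|\log\delta|^{-1/2}$, with $C'$ independent of $\ka$ and $f$. This proves equicontinuity.

It follows that $\wt G_\al f$ has a continuous version for $f\in C_c(M)$. These functions are dense in $\cI$, since $\wt G_\al:\cH^*\to\cI$ is continuous and onto.

Let $D_n=\{H<n\}$, and let $v_n$ be a weak limit point in $\cH$ of $R^{\ka,D_n}_\al f$ as $\ka\to\infty$. It vanishes outside $D_n$. Test \eqref{eq:energy} with $\theta(H)\psi$, where $\psi\in C_c^\infty(M)$ and $\theta$ is smooth with support in $(-\infty,n)$. This gives $\int v_n\theta(H)V\psi\,dm=0$. Letting $\theta\uparrow\1_{(-\infty,n)}$, we get $v_n\in\cI$. The $v_n$ are bounded in $\cH$, and by \eqref{eq:contain} they converge to $\wt G_\al f$ in $L^\infty_{\rm loc}$, hence weakly in $\cH$. So the compactly supported elements are dense in $\cI$.

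Such an element can be written $v=\chi(H)v$. If $\wt G_\al f_k\to v$, then the functions $\chi(H)\wt G_\al f_k\in\cI_c$ converge to $v$.
\end{proof}

We now take for $(\ph_i)$ a sequence which is dense in $\cI_c$ for the norm $\|\cdot\|+\|\cdot\|_\infty$. Then $\pi$ is continuous, does not vanish, and tends to $0$ at infinity. So $\wt M=\pi(M)$, and $\pi:M\to\wt M$ is proper. Thus $\wt M$ is the topological quotient of $M$ in which two points are identified when no element of $\cI_c$ separates them.

\subsection{Convergence from every starting point}

\begin{theorem}\label{th:surface}
Let $d=2$, and suppose that Assumptions \ref{hyp} and \ref{hyp2} hold. Then $\wt X$ has a version which is a continuous Markov process in $\wt M$ from every starting point, with a law depending continuously on that point. For this version, $\pi(X^\ka)$ converges in law to $\wt X$ in $C(\R^+,\wt M)$ as soon as $\pi(X^\ka_0)$ converges in law to $\wt X_0$ in $\wt M$.
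\end{theorem}

\begin{proof}
Let $x_\ka\to x$. As in the proof of Theorem \ref{th:qe}, Lemma \ref{lem:smooth} and the last assertion of Lemma \ref{lem:short} show that $\pi(X^\ka)$ is tight under $\bbP_{x_\ka}$. By \eqref{eq:contain}, the limit points live in $\wt M$. By \eqref{eq:w} and Proposition \ref{prop:cont}, each $w$ can be taken continuous, and $w_\ka(x_\ka)\to w(x)$. So the laws converge to a limit which depends only on $x$. As $(x_\ka)$ is arbitrary, the convergence is locally uniform in $x$ and the limit is continuous in $x$.

Since $\chi(H)w\in\cI_c$ for all $\chi\in C_c^\infty(\R)$, each $w$ is constant on the fibres of $\pi$. So the limit depends only on $y=\pi(x)$. We take it as the law of $\wt X$ started at $y$, and define $\wt R_\al$ from these laws. For $u\in C_c(\wt M)$, the function $(\wt R_\al u)\circ\pi$ is then the continuous version of $\wt G_\al(u\circ\pi)$. Hence, for every $y$,
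\[
\bbE_y\Lambda(\wt X)=\wt R_{\al_1}\big(u_1\wt R_{\al_2}(u_2\cdots\wt R_{\al_n}u_n)\big)(y).
\]
Inverting the Laplace transforms gives the Markov property, and the resolvent is that of $\wt\cE$.

Finally, if $\pi(X^\ka_0)$ converges in law along a sequence, then $X^\ka_0$ is tight because $\pi$ is proper. The locally uniform convergence gives the last assertion.
\end{proof}

\subsection{Hamiltonians with arbitrary critical points}
Let $M=\R^2$, let $m$ be Lebesgue measure, and let $V=(-\partial_2H,\partial_1H)$, where $H$ is the function of Assumptions \ref{hyp2}. The \emph{Reeb space} of $H$ is the space of connected components of its level sets, with the quotient topology.

\begin{corollary}\label{cor:ham}
From every starting point, the projection of $X^\ka$ on the Reeb space converges in law to a continuous image of $\wt X$. If every level set of $H$ has zero area, then $\wt M$ is the Reeb space, and the limit is the Markov process $\wt X$ itself.
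\end{corollary}

\begin{proof}
Let $K$ be a component of $\{H=h\}$, and let $O_\delta$ be the component of $\{|H-h|<\delta\}$ containing $K$. A decreasing intersection of compact connected sets is connected, so $O_\delta\downarrow K$ as $\delta\downarrow0$. If $\chi\in C_c^\infty((h-\delta,h+\delta))$, then $\chi(H)\1_{O_\delta}\in\cI_c$. These functions separate $K$ from every point outside $K$. So the projection on the Reeb space factors continuously through $\pi$, and the first assertion follows from Theorem \ref{th:surface}.

Suppose that $K$ has zero area, and let $\ph\in\cI_c$. We must show that $\ph$ is constant on $K$. By Sard's theorem, which holds for $C^2$ functions in the plane, there are arbitrarily small $\delta$ such that $h\pm\delta$ are regular values. Then $\partial O_\delta$ is a finite union of disjoint periodic orbits, and $\ph$ is constant on each of them. By Jordan's theorem, each component of $\R^2\setminus\overline{O_\delta}$ is bounded by exactly one of these orbits.

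Let $\ph_\delta$ be the continuous function which equals $\ph$ on $\overline{O_\delta}$ and is constant on each complementary component. Considering the first and last points of a segment which lie in $\overline{O_\delta}$, we see that $\ph_\delta$ admits the modulus of continuity of $\ph$. Moreover $\nabla\ph_\delta=\1_{O_\delta}\nabla\ph\to0$ in $L^2$. So a subsequence of $\ph_\delta$ converges locally uniformly to a constant. Since $\ph_\delta=\ph$ on $K$, the claim follows.
\end{proof}

In \cite[Section 5]{BR} the critical points of $H$ are non-degenerate, $\nabla H$ is bounded, and the initial law has a density. None of this is needed here.

\section{Two examples on $\T^d$, $d\ge3$}\label{sec:ex}

In this section $M=\T^d$ with $d\ge3$, $m$ is Lebesgue measure, $A=\Delta$ and $\al_0=0$. Thus $\|\cdot\|$ is the $H^1$ norm. We write $\cI_V$ for $\cI$.

\begin{theorem}\label{th:counter}
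Let $K\subset\T^d$ be a nonempty compact polar set. There are a smooth divergence-free field $V$ and a smooth function $f$ with $Vf=0$ such that
\begin{equation}\label{eq:div}
\liminf_{\ka\to\infty}\ \max_KR^\ka_1f<\limsup_{\ka\to\infty}\ \min_KR^\ka_1f .
\end{equation}
For every initial law carried by $K$, and every choice of $\pi$, the finite dimensional distributions of $\pi(X^\ka)$ fail to converge.
\end{theorem}

The idea is to connect a neighbourhood of $K$ to a distant point by a thin channel of small capacity, in which the flow is fast. Thin conducting fibres are a known source of non-local effects in homogenization in dimension three; see \cite{CS}.

\subsection{Short circuits}
A \emph{cell} is the image of a closed $d$-ball under a smooth embedding. The complement in $\T^d$ of finitely many disjoint cells is connected.

\begin{lemma}\label{lem:torus}
Let $\Omega\subset\T^d$ be open and connected, and let $P_0,\dots,P_k$ be disjoint smoothly embedded closed $(d-1)$-discs in $\Omega$. There are
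\begin{itemize}
\item a cell $B'\subset\Omega$,
\item a compact domain $\Theta$ in the interior of $B'$, whose boundary $\Sigma$ is smooth and contains all the $P_j$,
\item a smooth divergence-free field $W$ supported in $\Theta$,
\end{itemize}
such that every $u\in H^1$ with $Wu=0$ has a constant trace on $\Sigma$.
\end{lemma}

\begin{proof}
Embed $\T^{d-1}$ as a hypersurface in the interior of a small ball of $\Omega$, and choose $k+1$ disjoint discs on it. Thicken these discs and the $P_j$ into two families of disjoint $d$-balls, with matching orientations. By the disc theorem \cite[Section 8.3]{Hir}, two orientation preserving embeddings of a finite disjoint union of closed $d$-balls in $\Omega$ differ by a compactly supported diffeomorphism of $\Omega$. So such a diffeomorphism carries the chosen discs onto the $P_j$. Let $B'$ and $\Sigma$ be the images of the ball and of the torus, and let $\Theta\subset B'$ be the region bounded by $\Sigma$.

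Take a collar $\T^{d-1}\times[0,1]$ of $\Sigma=\{r=0\}$ in $\Theta$, in which $dm=J(\theta,r)\,d\theta\,dr$. Set $W=\chi(r)J^{-1}\xi\cdot\partial_\theta$. Here $\xi\in\R^{d-1}$ has rationally independent coordinates, and $\chi$ is smooth, positive on $(0,1)$ and zero elsewhere. Then $\Div W=0$. If $Wu=0$, then $u$ is a function of $r$ on the collar.
\end{proof}

\begin{proposition}\label{prop:nocont}
There is a smooth divergence-free $V$ such that $\cI_V$ is not contained in the $L^2$ closure of the continuous first integrals of $V$.
\end{proposition}

\begin{proof}
We construct disjoint cells $B_j$ with $\capa(B_j)<4^{-j}$ by induction. In the connected open set $O_j=\T^d\setminus\bigcup_{i<j}B_i$, choose a finite $(1/j)$-net and join its points by polygonal arcs. Arcs are polar since $d\ge3$, so their union has a connected neighbourhood in $O_j$ of capacity less than $4^{-j}$. Apply Lemma \ref{lem:torus} there, with discs through the points of the net, to obtain $B_j$, $\Sigma_j$ and $W_j$. Let $V=\sum_js_jW_j$, where $s_j>0$ decreases so fast that $V$ is smooth.

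A continuous first integral is constant on each $\Sigma_j$. As $\Sigma_j$ comes within $1/j$ of every point of $E=\T^d\setminus\bigcup_iB_i$, it is constant on $E$.

On the other hand, there is $e\in H^1$ with $\|e\|<1$ and $e=1$ a.e.\ on $\bigcup_jB_j$. For every smooth $g$, the function $(1-e)g$ belongs to $\cI_V$. The set $\{e\ne1\}\cap E$ has positive measure, so some of these functions are not a.e.\ constant on $E$.
\end{proof}

\subsection{Proof of Theorem \ref{th:counter}}
Fix a small closed ball $B_0$ disjoint from $K$, and a nonzero smooth function $f$ supported in $B_0$, with $0\le f\le1$. The function $u_0=(1-\Delta)^{-1}f$ satisfies $\Delta u_0=u_0>0$ outside $B_0$, so it is not constant there. Choose $t\in\R$ and $c>0$ such that the two open sets $\{\pm(u_0-t)>2c\}\setminus B_0$ are nonempty.

Let $\eta>0$. Let $\cV$ be the set of smooth divergence-free fields $V$ supported in the interior of a finite union $B$ of disjoint cells such that
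\[
B\cap(B_0\cup K)=\emptyset,\qquad\capa(B)<\eta .
\]
For $V\in\cV$, let $u_V=\wt G_1f$. This is the orthogonal projection of $u_0$ onto $\cI_V$ in $H^1$. By Proposition \ref{prop:res} and interior regularity, $0\le u_V\le1$, the function $u_V$ is a smooth solution of $(1-\Delta)u=f$ outside the support of $V$, and
\begin{equation}\label{eq:unifK}
R^\ka_1f\to u_V\quad\text{uniformly on }K .
\end{equation}

Take $e\in H^1$ equal to $1$ near $B$, with $\|e\|^2<\eta$. Then $(1-e)u_0\in\cI_V$, so $\|u_V-u_0\|\le\|eu_0\|\le C\sqrt\eta$. Also $m(B\cup K)<\eta$. We can therefore fix $\eta$ so small that, for every $V\in\cV$, there are points
\begin{equation}\label{eq:ypm}
y^\pm\notin B\cup B_0\cup K\qquad\text{with}\qquad\pm\big(u_V(y^\pm)-t\big)>c .
\end{equation}

\begin{lemma}\label{lem:perturb}
Let $V\in\cV$, $y\notin B\cup B_0\cup K$ and $\ep>0$. There is a field $W$ such that, for all $s>0$, $V+sW\in\cV$ and $|u_{V+sW}-u_V(y)|<\ep$ on $K$.
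\end{lemma}

\begin{proof}
The open set $O=\T^d\setminus(B\cup B_0)$ is connected, and $u_V$ is smooth near $\overline O$. Let $\rho>0$ be small, with $\overline{B(y,3\rho)}\subset O\setminus K$. Constants $C$ do not depend on $\rho$.

\emph{Step 1: the channel.}
As $K$ is polar, it is covered by finitely many balls of $O$ whose union has arbitrarily small capacity. Join these balls to $y$ by polygonal arcs in $O$, which are polar too. We obtain a Lipschitz function $e':\T^d\to[0,1]$ with compact support in $O$, with $\|e'\|^2\le\rho^d$, and equal to $1$ on a connected open set $\Omega'\supset K\cup\{y\}$.

Let $e''$ be a $\rho^{-1}$-Lipschitz function with values in $[0,1]$, equal to $1$ on $B(y,2\rho)$ and to $0$ outside $B(y,3\rho)$. Set $e=e'\vee e''$ and $\Omega=\Omega'\cup B(y,2\rho)$. Since $|u_V-u_V(y)|\le C\rho$ on $B(y,3\rho)$,
\begin{equation}\label{eq:e}
\capa(\Omega)\le\|e\|^2\le C\rho^{d-2},\qquad\big\|e\,(u_V-u_V(y))\big\|^2\le C\rho^d .
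\end{equation}

\emph{Step 2: the discs.}
Let $P_0$ be a flat closed $(d-1)$-disc with centre $y$ and radius $\rho$. Let $N$ be the interior of a finite union of closed cubes of a fine grid, with $K\subset N$ and $\overline N\subset\Omega'\setminus\overline{B(y,3\rho)}$. Let $Z$ be the Brownian motion with generator $\Delta$. Since $m(N)\le\rho^d$,
\begin{equation}\label{eq:N1}
\bbE_x(1-e^{-\tau_N})\le(1-\Delta)^{-1}\1_N(x)\le C\rho^2 .
\end{equation}
The $(d-2)$-dimensional faces of the grid are polar, so $Z$ leaves $N$ through an open $(d-1)$-dimensional face of $\partial N$. Exhaust each such face by smooth closed discs. Exit probabilities are continuous in $N$, so Dini's theorem gives disjoint discs $P_1,\dots,P_k\subset\partial N$ with
\begin{equation}\label{eq:N2}
\bbP_x\big(Z_{\tau_N}\notin P_1\cup\dots\cup P_k\big)\le\rho\qquad\text{for all }x\in K .
\end{equation}

A closed polar set does not disconnect a connected open set. So we may apply Lemma \ref{lem:torus} in $\Omega\setminus K$ to $P_0,\dots,P_k$, and obtain $B'$, $\Theta$, $\Sigma$ and $W$. By \eqref{eq:e}, $\capa(B\cup B')<\eta$ for small $\rho$. Hence $V+sW\in\cV$ for all $s>0$.

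\emph{Step 3: the value on $\Sigma$.}
The supports of $V$ and $W$ are disjoint, so $\cI_{V+sW}=\cI_V\cap\cI_W$. Thus $u=u_{V+sW}$ does not depend on $s$, and it is the orthogonal projection of $u_V$ onto this space. The function $u_V-e\,(u_V-u_V(y))$ equals $u_V$ near $B$ and is constant on $\Omega$, so it lies in that space. By \eqref{eq:e}, $\|u-u_V\|^2\le C\rho^d$.

Let $\gamma\in[0,1]$ be the constant trace of $u$ on $\Sigma$. H\"older's inequality and the trace embedding of $H^1$ into $L^{2(d-1)/(d-2)}$ of a hyperplane give $\int_{P_0}g^2\le C\rho\|g\|^2$ for $g\in H^1$. Taking $g=u-u_V$, we find that the mean of $(\gamma-u_V)^2$ over $P_0$ is at most $C\rho^2$. Hence
\[
|\gamma-u_V(y)|\le C\rho .
\]

\emph{Step 4: the value on $K$.}
In the open set $N\setminus\Theta\supset K$, the function $u$ solves $(1-\Delta)u=0$ and takes values in $[0,1]$. By boundary regularity it extends continuously to $\Sigma$ from outside $\Theta$, with value $\gamma$. Let $\tau\le\tau_N$ be the exit time of $Z$ from $N\setminus\Theta$. If $Z_\tau\notin\Sigma$, then $\tau=\tau_N$ and $Z_{\tau_N}\notin\bigcup_jP_j$. Optional stopping, \eqref{eq:N1} and \eqref{eq:N2} give, for $x\in K$,
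\[
|u(x)-\gamma|\le\bbP_x(Z_\tau\notin\Sigma)+\bbE_x(1-e^{-\tau})\le\rho+C\rho^2 .
\]
It remains to take $\rho$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter}]
Let $\overline\cV$ be the closure of $\cV$ for the $C^\infty$ topology. It is a nonempty complete metric space, and $Vf=0$ for all $V\in\overline\cV$. For $n\ge1$, let $\mathcal O_n^\pm$ be the set of $V\in\overline\cV$ such that, for some $\ka>n$,
\[
\pm(R^\ka_1f-t)>c\quad\text{on }K .
\]
For fixed $\ka$, the maximum principle shows that $R^\ka_1f$ depends continuously on $V$ in the uniform norm. So $\mathcal O^\pm_n$ is open. Given $V\in\cV$, apply Lemma \ref{lem:perturb} to the point $y^\pm$ of \eqref{eq:ypm}, with $\ep$ small. By \eqref{eq:unifK}, $V+sW\in\mathcal O^\pm_n$ for all $s>0$. So $\mathcal O^\pm_n$ is dense. By Baire's theorem some $V$ belongs to all these sets, and it satisfies \eqref{eq:div}.

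By Proposition \ref{prop:regular} and truncation, $f$ is the limit in $L^{d+1}(m)$ of functions $u_k\circ\pi$ with $u_k\in\cC$. By \eqref{eq:stamp} with $D=\T^d$, $R^\ka_1(u_k\circ\pi)\to R^\ka_1f$ uniformly in $x$ and $\ka$. If the one-dimensional distributions of $\pi(X^\ka)$ converged under $\bbP_\mu$, then $\int R^\ka_1f\,d\mu$ would therefore converge. For $\mu$ carried by $K$, this contradicts \eqref{eq:div}.
\end{proof}

\end{document}
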